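# A short proof that eigenfunctions on spheres and tori have nodal components of prescribed topology

Claude

*Autonomous unpublished manuscript*

**Abstract.** Enciso, Peralta-Salas and Torres de Lizaur proved that compact submanifolds with trivial normal bundle occur as stable joint nodal components of high-energy eigenfunctions on $\mathbb S^n$ and $\mathbb T^n$. We give a short proof from textbook facts. It does not use the Cauchy–Kovalevskaya theorem, Bessel expansions, asymptotics of Jacobi polynomials, or the equidistribution of rational points on spheres.

## 1. Introduction

Let $n\ge3$. Let $M$ be the unit sphere $\mathbb S^n$ or the torus $\mathbb T^n=(\mathbb R/2\pi\mathbb Z)^n$, and put $\lambda_N=N(N+n-1)$ or $\lambda_N=N^2$, respectively. On the sphere, call every positive integer $N$ *admissible*. On the torus, call $N$ admissible if it is odd.

**Theorem 1** ([EPT, Theorem 1.1]). *Let $\Sigma\subset M$ be a smooth compact submanifold without boundary, of codimension $m\ge1$ and with trivial normal bundle. If $m=1$, assume that $\Sigma$ is connected. If $M=\mathbb T^n$, assume that $\Sigma$ lies in a ball, that is, an open set diffeomorphic to $\mathbb R^n$.*

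*Then for every large admissible $N$ there are real eigenfunctions $\psi_1,\dots,\psi_m$ with eigenvalue $\lambda_N$, and a diffeomorphism $\Phi$ of $M$ isotopic to the identity, such that $\Phi(\Sigma)$ is a union of connected components of the zero set of $\psi=(\psi_1,\dots,\psi_m)$.*

*Moreover, $\Phi(\Sigma)$ is structurally stable: the zero set of every map sufficiently $C^1$-close to $\psi$ has a union of components diffeomorphic to $\Sigma$.*

For $m\geq2$, the set $\Sigma$ may have several components, knotted and linked in any way.

Our wording differs from [EPT] in two places. The eigenvalue $N(N+n-2)$ in its Theorem 1.1 is a misprint for the value $N(N+n-1)$ in its abstract. Also, its hypothesis on the torus reads "contained in a contractible subset". This is used in [EPT, §4] to mean that a diffeomorphism of $\mathbb T^n$ moves $\Sigma$ into a geodesic ball, and we have adopted that meaning. The remark ending Section 3 gives a version under the purely homotopical hypothesis.

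### Previous proofs

The proof in [EPT] has three main ingredients.

1. **A Euclidean realization theorem** for the equation $\Delta u+u=0$, quoted from Enciso and Peralta-Salas [EP]. One makes $\Sigma$ analytic and constructs a local solution. This is done by the Cauchy–Kovalevskaya theorem or, when $m=1$, by continuing a Dirichlet eigenfunction across an analytic boundary. One then applies the Lax–Malgrange approximation theorem and Thom's isotopy theorem. Canzani and Sarnak [CS, §3] give a short account for $m=1$.
2. **Inverse localization**, the approximation of global solutions by rescaled eigenfunctions. It uses Fourier–Bessel series, Herglotz's theorem and Riemann sums. On the sphere it also uses Darboux's asymptotics for Jacobi polynomials.
3. **Duke's theorem** [D], for the torus. It says that the rational points of odd height $N$ equidistribute on the sphere as $N\to\infty$, and it is proved with modular forms.

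Enciso, García-Ruiz and Peralta-Salas [EGP] later characterized the flat tori that have the inverse localization property. Charron [C] recently made the approximation quantitative on $\mathbb T^3$. Both papers still use Bessel expansions and quote theorems on the distribution of lattice points. We know of no earlier proof of Theorem 1 that avoids these ingredients.

### What is new

Our contribution is the proof. None of the three ingredients is assumed.

* **Local solutions come from one convolution**, in every codimension and for smooth $\Sigma$. The correction on a tube of radius $\varepsilon$ has size $o(\varepsilon)$, so the zero set stays inside the tube (Section 3).
* **One duality argument** passes directly from local solutions to eigenfunctions, on both manifolds. No global Euclidean solution is constructed, and the part specific to the sphere is one formula (Section 2).
* **Equidistribution is unnecessary.** Duality requires only a uniqueness property of lattice points. We prove it by a pigeonhole argument from Jacobi's four-square theorem (Section 4). A reader who accepts Duke's theorem, as [EPT] does, can skip that section.

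Several ideas are borrowed. The duality method is that of Lax [L] and Malgrange [M]; see also [CS, §4]. The use of the first Dirichlet eigenfunction comes from [EP, CS]. Correcting a function by a potential with small support goes back to Hartogs and Rosenthal [HR]. The limit (1) below is classical.

### Facts used

Write $L=\Delta+1$ on $\mathbb R^n$. Distributional solutions of $Lv=0$ are real analytic. The operator $L$ has a real fundamental solution $E$ with $E,\nabla E\in L^1_{\rm loc}$; for $n=3$, it is $-\cos|x|/(4\pi|x|)$. Besides standard results named where they occur, we use three textbook theorems.

* **Division** [Hö, Theorem 7.3.2]. If $\mu$ is a compactly supported distribution and $\hat\mu(\zeta)/(1-\zeta\cdot\zeta)$ is entire on $\mathbb C^n$, then $\mu=Lv$ for a compactly supported distribution $v$.
* **Disc theorem** [Hi, Chapter 8, Theorem 3.1]. Two orientation-preserving embeddings of a closed $n$-ball in a closed connected oriented $n$-manifold differ by an ambient diffeomorphism isotopic to the identity.
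* **Jacobi's theorem** [HW, Theorem 386]. For odd $\nu>0$, the number of $k\in\mathbb Z^4$ with $|k|^2=\nu$ is $8\sum_{d\mid\nu}d$, which is at least $8\nu$.

## 2. From local solutions to eigenfunctions

Define $\kappa_N:\mathbb R^n\to M$ by
$$
\kappa_N(x)=\frac{(x,N)}{\sqrt{|x|^2+N^2}}\quad\text{on }\mathbb S^n,
\qquad
\kappa_N(x)=\frac xN \bmod 2\pi\mathbb Z^n\quad\text{on }\mathbb T^n .
$$
On any fixed ball, $\kappa_N$ is an embedding for large $N$. Put
$$
V_N=\{\psi\circ\kappa_N:\ \psi\in C^\infty(M,\mathbb C),\ \Delta\psi=-\lambda_N\psi\},
\qquad
\|g\|_K=\max_{|\alpha|\le1}\max_K|\partial^\alpha g| .
$$

For the torus we need the following lemma. It is immediate from Duke's theorem, and Section 4 proves it without that theorem.

**Lemma 2.** *Let $N_j\to\infty$ be odd integers, and let entire functions $F_j$ on $\mathbb C^n$ converge locally uniformly to $F$. If each $F_j$ vanishes on $\mathbb S^{n-1}\cap N_j^{-1}\mathbb Z^n$, then $F$ vanishes on $\mathbb S^{n-1}$.*

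**Proposition 3.** *Let $K\subset\mathbb R^n$ be compact with connected complement. Let $u\in C^\infty(\mathbb R^n)$ satisfy $Lu=0$ near $K$. Then $\inf_{g\in V_N}\|u-g\|_K\to0$ as $N\to\infty$ through admissible values.*

*Proof.* Suppose that the infimum is at least $\delta>0$ along a sequence $N_j\to\infty$. View a function $g$ as the element $(g,\nabla g)|_K$ of the separable Banach space $C(K)^{n+1}$. By the Hahn–Banach theorem there are functionals $\mu_j$ on this space with
$$
\|\mu_j\|\le1,\qquad \mu_j|_{V_{N_j}}=0,\qquad \mu_j(u)\ge\delta .
$$
Pass to a subsequence converging weak-$*$ to $\mu$. Then $\mu$ is a distribution supported in $K$, and $\mu(u)\ge\delta$. Also, $\mu_j(g_j)\to\mu(g)$ whenever $\|g_j-g\|_K\to0$.

We claim that the entire function $F(\zeta)=\mu(e^{i\zeta\cdot x})=\hat\mu(-\zeta)$ vanishes on $\mathbb S^{n-1}$.

*Sphere.* For $\xi\in\mathbb S^{n-1}$, the polynomial $P(x,t)=(t+i\xi\cdot x)^N$ is homogeneous and harmonic on $\mathbb R^{n+1}$. Hence $P\circ\kappa_N\in V_N$. Moreover,
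$$
P\circ\kappa_N(x)=\Big(1+\frac{i\xi\cdot x}N\Big)^N\Big(1+\frac{|x|^2}{N^2}\Big)^{-N/2}\longrightarrow e^{i\xi\cdot x} \tag{1}
$$
in $C^1$ on compact sets. Thus $F(\xi)=0$.

*Torus.* The entire functions $F_j(\zeta)=\mu_j(e^{i\zeta\cdot x})$ are locally uniformly bounded and converge pointwise to $F$, so they converge locally uniformly. If $\xi\in\mathbb S^{n-1}\cap N_j^{-1}\mathbb Z^n$, then $e^{i\xi\cdot x}\in V_{N_j}$, so $F_j(\xi)=0$. Lemma 2 gives the claim.

Now consider the quadric $Q=\{\zeta\in\mathbb C^n:\zeta\cdot\zeta=1\}$. It is a complex manifold, since $d(\zeta\cdot\zeta)\ne0$ on $Q$. It is connected, since $a+ib\in Q$ is joined to $\mathbb S^{n-1}$ by the path $\sqrt{1+t^2|b|^2}\,a/|a|+itb$, $0\le t\le1$.

Near $(0,\dots,0,1)$, the quadric is a graph over $\zeta'\in\mathbb C^{n-1}$, and $F$ vanishes on this graph for real $\zeta'$. By the identity theorem, $F=0$ on $Q$. Hence $\hat\mu(\zeta)/(1-\zeta\cdot\zeta)$ is entire, and $\mu=Lv$ with $v$ compactly supported.

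On the connected set $\mathbb R^n\setminus K$, the distribution $v$ is analytic, and it vanishes far away. So $v$ is supported in $K$. Then $\mu(u)=v(Lu)=0$, a contradiction. $\square$

## 3. Proof of Theorem 1

Orient $M$ so that the maps $\kappa_N$ preserve orientation. Choose an orientation-preserving embedding $\beta:\mathbb R^n\to M$ whose image contains $\Sigma$. On the torus it exists by hypothesis, and on the sphere by stereographic projection from a point outside $\Sigma$.

Using $\beta$, we regard $\Sigma$ as a subset of $\mathbb R^n$. We may dilate this subset by changing $\beta$.

**Step 1. A defining map.** If $m\ge2$, put $\Omega=\emptyset$. If $m=1$, let $\Omega$ be the bounded domain with boundary $\Sigma$ given by the Jordan–Brouwer theorem. In both cases $\mathbb R^n\setminus(\Omega\cup\Sigma)$ is connected. We construct $f\in C^\infty(\mathbb R^n,\mathbb R^m)$ with
$$
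f=0\ \text{ and }\ \operatorname{rank}Df=m\ \text{ on }\Sigma,
\qquad Lf=0\ \text{ on }\Omega\cup\Sigma. \tag{2}
$$

If $m=1$, dilate so that the first Dirichlet eigenvalue of $\Omega$ is $1$. The positive first eigenfunction is smooth up to the boundary. By Hopf's lemma, its gradient does not vanish there. Let $f$ be any smooth extension of it.

If $m\ge2$, a trivialization of the normal bundle gives a smooth $\mathbb R^m$-valued map $g$ near $\Sigma$, with $g=0$ and $\operatorname{rank}Dg=m$ on $\Sigma$. Near $\Sigma$ put
$$
f=g-\frac{|g|^2}{2\sum_i|\nabla g_i|^2}\,\Delta g ,
$$
and extend $f$ with a cutoff. On $\Sigma$, the function $|g|^2$ and its gradient vanish, while $\Delta|g|^2=2\sum_i|\nabla g_i|^2$. So $f=0$, $Df=Dg$ and $\Delta f=0$ on $\Sigma$, which gives (2).

Let $\pi$ be the nearest-point projection to $\Sigma$. By (2) and the inverse function theorem, $(s,y)=(\pi,f)$ is a diffeomorphism from a closed neighbourhood of $\Sigma$ onto $\Sigma\times\{|y|\le\varepsilon_0\}$, for some $\varepsilon_0>0$. We fix these coordinates, in which $f(s,y)=y$. Write
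$$
T_\varepsilon=\{(s,y):|y|\le\varepsilon\},\qquad K_\varepsilon=\Omega\cup T_\varepsilon ,
$$
and assume from now on that $3\varepsilon<\varepsilon_0$.

The set $K_\varepsilon$ is compact and has connected complement. Indeed, sliding points outward along the rays $t\mapsto(s,ty)$ maps $\mathbb R^n\setminus(\Omega\cup\Sigma)$ homeomorphically onto $\mathbb R^n\setminus K_\varepsilon$.

**Step 2. Correction to an eigenfunction.** Take a smooth function $0\le\chi_\varepsilon\le1$ that equals $1$ on $T_{2\varepsilon}$ and is supported in $T_{3\varepsilon}$. Define
$$
u=f-E*(\chi_\varepsilon Lf).
$$
Then $Lu=(1-\chi_\varepsilon)Lf$ vanishes on $\Omega\cup T_{2\varepsilon}$, which is a neighbourhood of $K_\varepsilon$.

Since $Lf=0$ on $\Sigma$, we have $|\chi_\varepsilon Lf|\le C\varepsilon$, with $C$ independent of $\varepsilon$. Therefore
$$
\|u-f\|_{T_\varepsilon}\le C\varepsilon\sup_{x\in T_\varepsilon}\int_{T_{3\varepsilon}}\big(|E|+|\nabla E|\big)(x-x')\,dx'=o(\varepsilon).
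$$
The integrals tend to zero uniformly because $|E|+|\nabla E|$ is locally integrable, while the sets $x-T_{3\varepsilon}$ lie in a fixed ball and have volume tending to zero.

We can thus fix $\varepsilon$ so small that $\varphi=u$ satisfies
$$
|\varphi(s,y)-y|<\varepsilon,\qquad \|\partial_y\varphi(s,y)-I\|<\tfrac12\qquad\text{on }T_\varepsilon . \tag{3}
$$
These conditions are open in the $C^1$ topology. Apply Proposition 3 on $K_\varepsilon$ to each component of $u$, and take real parts. For every large admissible $N$ we obtain $\psi:M\to\mathbb R^m$, with $\Delta\psi=-\lambda_N\psi$, such that $\varphi=\psi\circ\kappa_N$ satisfies (3).

**Step 3. The zero set.** Let $\varphi$ be any $C^1$ map satisfying (3). For each $s\in\Sigma$, the map $y\mapsto y-\varphi(s,y)$ is a contraction of the ball $\{|y|\le\varepsilon\}$ into its interior. It has a unique fixed point $h(s)$. So the zero set of $\varphi$ in $T_\varepsilon$ is the graph
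$$
\Gamma=\{(s,h(s)):s\in\Sigma\}.
$$
By the implicit function theorem, $h$ is as smooth as $\varphi$. The graph is compact and lies in the interior of $T_\varepsilon$.

Now take $\varphi=\psi\circ\kappa_N$, with $N$ so large that $\kappa_N$ embeds a fixed closed ball $B\supset T_{3\varepsilon}$. Then $\kappa_N(\Gamma)$ is open and closed in $\psi^{-1}(0)$, so it is a union of components.

The time-one flow $H$ of the vector field $\chi_\varepsilon\,h(s)\cdot\partial_y$ preserves $B$ and maps $\Sigma$ onto $\Gamma$. By the disc theorem there is a diffeomorphism $\Phi$ of $M$, isotopic to the identity, with $\Phi\circ\beta=\kappa_N\circ H$ on $B$. It takes the original submanifold to $\kappa_N(\Gamma)$.

Finally, if $\tilde\psi$ is $C^1$-close to $\psi$, then $\tilde\psi\circ\kappa_N$ still satisfies (3). Its zero set in $T_\varepsilon$ is again a graph over $\Sigma$ in the interior of $T_\varepsilon$. This proves structural stability. $\square$

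**Remark.** Suppose only that the inclusion $\Sigma\to\mathbb T^n$ is null-homotopic, as it is when $\Sigma$ lies in an arbitrary contractible set. Then a tubular neighbourhood of $\Sigma$ lifts to $\mathbb R^n$ by an embedding $\sigma$. After composing $\sigma$ with a dilation, the construction above applies to $\sigma(\Sigma)$. It gives the same stable nodal components, with $\Phi=\kappa_N\circ H\circ\sigma$ now a diffeomorphism from a neighbourhood of $\Sigma$ onto a neighbourhood of these components.

## 4. Proof of Lemma 2

We first recall why sums of two squares have density zero. If a prime $\ell\equiv3\pmod4$ divides such a sum, then so does $\ell^2$. By the Chinese remainder theorem, the upper density is at most $\prod_\ell\big(1-(\ell-1)/\ell^2\big)$, taken over any finite set of these primes. The product can be made arbitrarily small, because $\sum_{\ell\equiv3\,(4)}1/\ell$ diverges.

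We deduce Lemma 2 from a statement in dimension four.

**Lemma 4.** *Let $\nu_j\to\infty$ be odd integers, and let entire functions $G_j$ on $\mathbb C^4$ converge locally uniformly to $G$. If each $G_j$ vanishes on $X_j=\mathbb S^3\cap\nu_j^{-1/2}\mathbb Z^4$, then $G$ vanishes on $\mathbb S^3$.*

*Proof.* Suppose not. By analyticity, $G\ne0$ on a dense open subset of $\mathbb S^3$. So $G(q)G(-q)\neq0$ for some $q\in\mathbb S^3$.

We show that each $p\in\mathbb S^3$ has a neighbourhood $U$ with $\#(X_j\cap U)=o(\nu_j)$. By compactness this gives $\#X_j=o(\nu_j)$, which contradicts Jacobi's theorem.

*Choice of coordinates.* The vectors $p-q$ and $p+q$ are orthogonal. Choose orthonormal coordinates $(z,w)\in\mathbb R^2\times\mathbb R^2$ in which $p-q$ lies in the first factor and $p+q$ in the second. If $p=(z_0,w_0)$, then $q=(-z_0,w_0)$, so
$$
G(-z_0,w_0)\,G(z_0,-w_0)\ne0. \tag{4}
$$

For fixed $p$, condition (4) survives a small change of the orthonormal frame. Rational matrices are dense in $O(4)$, since every orthogonal matrix is a product of reflections, whose normal vectors can be approximated by rational ones. We may therefore take the frame to be rational.

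In the new coordinates the integer lattice becomes a lattice $\Lambda$ with
$$
D\mathbb Z^4\subset\Lambda\subset D^{-1}\mathbb Z^4,
$$
where $D$ is a common denominator of the frame.

*Few zeros on circles.* Let $\rho_\theta$ be the rotation of $\mathbb R^2$ by the angle $\theta$. Consider the entire functions
$$
\theta\longmapsto G_j(\rho_\theta z,w)\,G_j(z,\rho_\theta w). \tag{5}
$$
As $j\to\infty$ and $(z,w)\to p$, they converge locally uniformly. By (4), the limit is nonzero at $\theta=\pi$.

Apply Rouché's theorem on a circle that surrounds $[0,2\pi]$ and avoids the zeros of the limit. We obtain an integer $d$ and a neighbourhood $U$ of $p$ such that, for all large $j$ and all $(z,w)\in U$, the function (5) has at most $d$ zeros in $[0,2\pi]$.

*Counting.* Write the points of $X_j\cap U$ as $\nu_j^{-1/2}(a,b)$ with $(a,b)\in\Lambda$. Sort them into classes according to the value of $|a|^2$ and the coset of $(a,b)$ in the finite group $\Lambda/D\mathbb Z^4$. The integer $D^2|a|^2$ is a sum of two squares and is at most $D^2\nu_j$. So there are $o(\nu_j)$ classes.

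Fix $(a,b)$ in one class, and let $(a',b')$ be any member of that class. Then
$$
(a',b)=(a,b)+(a'-a,0)\in\Lambda,\qquad |a'|^2+|b|^2=\nu_j .
$$
Hence $G_j$ vanishes at $\nu_j^{-1/2}(a',b)$. Since $|a'|=|a|$, we can write $a'=\rho_\theta a$ with $\theta\in[0,2\pi]$. This $\theta$ is a zero of (5) for $(z,w)=\nu_j^{-1/2}(a,b)$.

For large $j$ there are therefore at most $d$ possibilities for $a'$, and likewise at most $d$ for $b'$. Each class has at most $d^2$ points, so $\#(X_j\cap U)=o(\nu_j)$. $\square$

*Proof of Lemma 2.* For $n=3$, use the Hopf map
$$
\eta(x)=\big(x_1^2+x_2^2-x_3^2-x_4^2,\ \ 2x_1x_3+2x_2x_4,\ \ 2x_2x_3-2x_1x_4\big).
$$
It maps $\mathbb S^3$ onto $\mathbb S^2$, and it maps $N_j^{-1/2}\mathbb Z^4$ into $N_j^{-1}\mathbb Z^3$. Lemma 4, with $\nu_j=N_j$ and $G_j=F_j\circ\eta$, gives $F=0$ on $\mathbb S^2$.

For $n\ge4$, take a unit vector $\xi=(\xi',\xi'')\in\mathbb R^4\times\mathbb R^{n-4}$ with $\xi'\ne0$. Choose $c_j\in(2\mathbb Z)^{n-4}$ with $c_j/N_j\to\xi''$. Then $\nu_j=N_j^2-|c_j|^2$ is odd, and $\nu_j/N_j^2\to|\xi'|^2>0$. For large $j$, the functions
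$$
G_j(x)=F_j\Big(\frac{\sqrt{\nu_j}}{N_j}\,x,\ \frac{c_j}{N_j}\Big)
$$
satisfy the hypotheses of Lemma 4, with limit $G(x)=F(|\xi'|x,\xi'')$. Taking $x=\xi'/|\xi'|$ gives $F(\xi)=0$. Such $\xi$ are dense in $\mathbb S^{n-1}$, so $F$ vanishes on the whole sphere. $\square$
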